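\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BB}{\mathfrak B}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\Prob}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}

\title{Limit Theorems for Translation Flows\\ by Closing Up Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Bufetov's asymptotic expansion (Theorem~\ref{approx}) and limit theorem (Theorem~\ref{limit}) for translation flows. They cover every ergodic probability measure of the Teichm\"uller flow and all weakly Lipschitz functions, and use no symbolic coding.
\end{abstract}

\tableofcontents

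\section{Introduction.}

\subsection{Outline of the results.}

On a typical flat surface, time integrals along the vertical flow are governed by a finite-dimensional space of H\"older cocycles. Building on work of Zorich \cite{Z} and Forni \cite{F}, Bufetov \cite{B} identified this space with the unstable space of the Kontsevich--Zorich cocycle, showed that it approximates the integrals with subpolynomial error, and derived a limit theorem. We reprove these three results (Proposition~\ref{class}, Theorems~\ref{approx} and~\ref{limit}) in their original generality.

The proof in \cite{B} lifts the invariant measure to the space of zippered rectangles, builds Markov partitions by Rauzy--Veech induction, works with their adjacency matrices, and translates the outcome back to cohomology. Fr\c{a}czek and Ulcigrai \cite{FU} gave another proof of the expansion, for smooth functions and Lebesgue-typical flows, using correction operators over interval exchanges.

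Here we work in cohomology throughout, and rely on two observations.
\begin{enumerate}
\item The cocycle with a given class $v$ has a direct formula: close up an arc by a path that is short at time $s$ of the Teichm\"uller flow, evaluate $v$, and let $s\to-\infty$.
\item A bounded function $f$ is weakly Lipschitz when $f\,\Im\omega$ has bounded circulation around rectangles. The Teichm\"uller flow does not change this bound, so at every scale $f\,\Im\omega$ is close to a cohomology class.
\end{enumerate}
What remains is to sum geometric series. Induction, Markov partitions and matrices are not needed, nor is minimality or unique ergodicity of the flow.

Two constants in \cite{B} require correction. The one in Theorem~\ref{approx} has to depend on the surface, and the one in Theorem~\ref{limit} on the function; the Appendix gives counterexamples to the uniform versions. In the other direction, we remove from Theorem~\ref{limit} the dependence of the constant on the renormalized surface.

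\subsection{H\"older cocycles.}

Let $X=(M,\omega)$ be an abelian differential on a closed surface of genus at least two, with area form $\nu$ of total mass one and vertical flow $h_t^+$. Statements about orbits refer to the times for which they are defined.

A \emph{segment} is an oriented horizontal or vertical arc with no zero of $\omega$ in its interior. A \emph{path} is a finite concatenation of segments, and a \emph{loop} is a closed path. A \emph{rectangle} is the image of $[0,a]\times[0,b]$ under a continuous map which, in the interior, is injective and pulls $\omega$ back to $dz$. It is \emph{admissible} if it contains no zeros, and it is a \emph{tile} if only corners may be mapped to zeros.

The space $\BB^+$ consists of the real functions $\Phi^+(x,t)$ such that
\begin{enumerate}
\item $\Phi^+(x,t+t')=\Phi^+(x,t)+\Phi^+(h_t^+x,t')$;
\item for some $\lambda,t_0>0$ we have $|\Phi^+(x,t)|\le |t|^\lambda$ whenever $|t|<t_0$;
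\item as a function of the arc $[x,h_t^+x]$, $\Phi^+$ takes equal values on the two vertical sides of any admissible rectangle.
\end{enumerate}
We extend $\Phi^+$ by continuity to vertical segments ending at zeros, by $0$ to horizontal segments, and by additivity to paths. Exchanging the two directions defines $\BB^-$. Given a partition of $M$ into rectangles $\Pi$, let $\gamma_\Pi^+$ and $\gamma_\Pi^-$ be segments crossing $\Pi$ upwards and to the right, and put
\begin{equation}\label{pairing}
\langle\Phi^+,\Phi^-\rangle=\sum_\Pi\Phi^+(\gamma_\Pi^+)\,\Phi^-(\gamma_\Pi^-).
\end{equation}

\subsection{Cocycles and cohomology.}

The Teichm\"uller flow is $g_sX=(M,\,e^s\Re\omega+ie^{-s}\Im\omega)$. Fix an ergodic $g_s$-invariant probability measure $\Prob$ on a connected component $\HH$ of a stratum. We keep $M$ fixed along an orbit. The Kontsevich--Zorich cocycle is then the identity of $H^1=H^1(M,\RR)$, and what varies is the Hodge norm $|\cdot|_s$ of $g_sX$. Put $|\cdot|=|\cdot|_0$.

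For quantities depending on a time $s$, we write $A_s\lesssim B_s$ if for every $\varepsilon>0$
\[
A_s\le C_\varepsilon(X)\,e^{\varepsilon|s|}B_s .
\]
Here $C_\varepsilon(X)$ is finite, measurable in $X$, and independent of $s$ and of the classes, paths and functions involved. We write $\approx$ when this holds in both directions.

The cocycle is log-integrable for every $\Prob$ \cite{F}, so the two-sided Oseledets theorem \cite{BP} applies (on a finite cover of $\HH$ if the surfaces have automorphisms). For almost every $X$ it gives a splitting $H^1=\bigoplus_\theta E_\theta$ with the following properties. As $s\to\pm\infty$, we have $s^{-1}\log|v|_s\to\theta$ uniformly on the unit sphere of $E_\theta$, and the projections $v\mapsto v_\theta$ have norm $e^{o(|s|)}$ with respect to $|\cdot|_s$. Thus
\begin{equation}\label{oseledets}
|v|_s\approx N_s(v):=\sum_\theta e^{\theta s}|v_\theta|.
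\end{equation}
Let $1=\theta_1>\dots>\theta_l$ be the positive exponents and set $\theta_{l+1}=0$. Write $E^+=\bigoplus_{\theta>0}E_\theta$ and $E^-=\bigoplus_{\theta<0}E_\theta$.

\begin{proposition}\label{class}
For almost every $X$, each $\Phi^\pm\in\BB^\pm$ agrees on loops with a class $[\Phi^\pm]\in H^1$, and this gives isomorphisms $\BB^\pm\to E^\pm$. The pairing \eqref{pairing} equals $\int_M[\Phi^-]\wedge[\Phi^+]$ and is nondegenerate.
\end{proposition}

We denote by $\Phi_v$ the element of $\BB^+$ with class $v\in E^+$.

\subsection{The approximation theorem.}

A bounded Borel function $f$ is \emph{weakly Lipschitz} if
\[
C_f=\sup_{\Pi\ \mathrm{admissible}}\Big|\int_{\partial\Pi}f\,\Im\omega\Big|<\infty .
\]
Its norm is $\|f\|=\sup|f|+C_f$. For $\Phi^-\in\BB^-$ set
\begin{equation}\label{riemann}
\int_M f\,dm_{\Phi^-}=\lim\sum_\Pi\Phi^-(\gamma_\Pi^-)\int_{\gamma_\Pi^+}f\,\Im\omega ,
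\end{equation}
where the limit is taken along partitions into a bounded number of rectangles whose widths tend to zero. These include the Riemann sums used in \cite[\S2.6.3]{B}. The cocycle $\Phi_f^+\in\BB^+$ is defined by requiring $\langle\Phi_f^+,\Phi^-\rangle=\int_Mf\,dm_{\Phi^-}$ for all $\Phi^-\in\BB^-$.

\begin{theorem}\label{approx}
For almost every $X$ and every weakly Lipschitz $f$, the limits \eqref{riemann} exist and $|[\Phi_f^+]|\le C(X)\|f\|$. For all $\varepsilon>0$, $x\in M$ and $T>0$,
\[
\Big|\int_0^Tf(h_t^+x)\,dt-\Phi_f^+(x,T)\Big|\le C_\varepsilon(X)\,\|f\|\,(1+T^\varepsilon).
\]
The constants are measurable functions of $X$.
\end{theorem}

\subsection{The limit theorem.}

Regard $x\in(M,\nu)$ as random. By the \emph{normalized law} of a random function $\xi\in C[0,1]$ we mean the law of $\xi/\sqrt{\operatorname{Var}\xi(1)}$.

For $0\ne v\in E_{\theta_i}$ with $2\le i\le l$, let $\DD(X,v)$ be the normalized law of $\tau\mapsto\Phi_v(x,\tau)$. It depends only on the ray through $v$. Hence $\DD(g_sX,v)$ is the map $\DD_i^+$ of \cite{B} evaluated along the lifted Teichm\"uller orbit.

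Let $f$ be weakly Lipschitz with $\int f\,d\nu=0$ and $\Phi_f^+\neq0$. Denote by $\mm[f,s]$ the normalized law of $\tau\mapsto\int_0^{\tau e^s}f(h_t^+x)\,dt$. Let $v_f\in E_{\theta_i}$, $i=i(f)$, be the nonzero component of $[\Phi_f^+]$ with the largest exponent.

Let $d$ be either the L\'evy--Prohorov metric or the Kantorovich--Rubinstein metric, the latter defined, as in \cite{B}, by $1$-Lipschitz test functions bounded by $1$. Both metrics are at most $2$. In both, the distance between two laws is at most the uniform distance between random variables having those laws.

\begin{theorem}\label{limit}
For almost every $X$ and every $f$ as above, $i=i(f)\ge2$ and all the normalizing variances are positive. For $0<\alpha<\theta_i-\theta_{i+1}$ and $s\ge0$,
\[
d\big(\mm[f,s],\DD(g_sX,v_f)\big)\le C_\alpha(X)\,\frac{\|f\|}{|v_f|}\,e^{-\alpha s},
\]
with $C_\alpha$ measurable. In particular, $\alpha$ may be chosen to depend only on $\Prob$.
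\end{theorem}

Besides the theorems of Birkhoff and Oseledets, we use one dynamical fact, and only to see that $i(f)\ge2$: for every ergodic $\Prob$ the top exponent is simple, so that $E_1=\RR[\Im\omega]$ \cite{F}.

\medskip
{\bf Remark.} Several ingredients come from earlier work. Closing up orbits to obtain homology classes goes back to Schwartzman and is the starting point of \cite{Z}. The limit defining $\Phi_v$ is a nonstationary form of the Franks--Shub argument \cite{Fr}, which Fathi \cite{Fa} and Boyland \cite{Bo} applied to pseudo-Anosov maps; in that setting \cite{Bo} identifies transverse cocycles with unstable cohomology. Returns to a compact set take the place of induction in \cite{F} and \cite{DHL}. Lemma~\ref{onesurface} is a rectangular version of the deformation argument of Federer and Fleming \cite{FF}. From \cite{B} we keep three elementary steps, each proved again below: correcting an almost constant sequence of vectors, comparing Riemann sums, and passing from uniform approximation to approximation of laws.

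\section{Construction of cocycles and approximation.}

\subsection{Cochains and their norms.}

A \emph{cochain} is a real function $G$ on paths that is additive under concatenation and changes sign under reversal. Its \emph{defect} is
\[
\delta(G)=\sup\{|G(\partial\Pi)|:\Pi\text{ is a tile}\}.
\]
Paths, tiles and the defect are the same for $X$ and $g_sX$. A tile becomes admissible when its top and bottom are trimmed. Therefore $\delta(\Phi)=0$ for $\Phi\in\BB^+$, and the cochain $\gamma\mapsto\int_\gamma f\,\Im\omega$ has defect at most $C_f$.

Let $L_s(\gamma)$ be the least number of segments, each of length at most $1$ on $g_sX$, into which $\gamma$ can be cut. Then
\begin{equation}\label{compare}
L_s\le\lceil e^{|s-t|}\rceil L_t .
\end{equation}
If $G$ is a cochain, a cohomology class, or the difference of the two, put
\[
\|G\|_s=\sup\{|G(\gamma)|/L_s(\gamma):\gamma\text{ is a nonconstant loop}\}.
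\]
In this section $X$ satisfies \eqref{oseledets} and the following assumption. Section~\ref{tilings} verifies it for almost every $X$.

\begin{assumption}\label{good}
For $s\in\RR$:
\begin{enumerate}
\item[(a)] any two points of $M$ are joined by a path with $L_s\lesssim1$;
\item[(b)] $\|v\|_s\approx N_s(v)$ for $v\in H^1$;
\item[(c)] for every cochain $G$ of finite defect there is a class $c^s\in H^1$ with $\|G-c^s\|_s\lesssim\delta(G)$.
\end{enumerate}
\end{assumption}

\subsection{Closing up a path.}

Given a path $\gamma$ and $k\in\mathbb Z$, let $\beta_k$ be a path of least $L_k$ from the end of $\gamma$ to its beginning; it is constant if $\gamma$ is a loop. By (a) and \eqref{compare}, the loop $\beta_{k+1}^{-1}\beta_k$ has $L_k\lesssim1$. So for any cochain or class $G$,
\begin{align}
|G(\gamma\beta_k)-G(\gamma\beta_{k+1})|&\lesssim\|G\|_k,\label{step}\\
|G(\gamma\beta_n)|&\lesssim\|G\|_n\qquad\text{if }L_n(\gamma)=1.\label{top}
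\end{align}
For a cochain $\Phi$, let $W_\Phi(T)$ be the supremum of $|\Phi|$ over vertical segments of length at most $T$ on $X$. If $\Phi$ vanishes on horizontal segments, then for every path
\begin{equation}\label{trivial}
|\Phi(\gamma)|\le L_s(\gamma)\,W_\Phi(e^s).
\end{equation}

\begin{lemma}\label{construct}
For $v\in E^+$ the formula
\begin{equation}\label{formula}
\Phi_v(\gamma)=\lim_{k\to-\infty}v(\gamma\beta_k)
\end{equation}
defines an element of $\BB^+$ that agrees with $v$ on loops and satisfies
\begin{equation}\label{growth}
W_{\Phi_v}(e^s)\lesssim N_s(v),\qquad s\in\RR.
\end{equation}
Every element of $\BB^+$ has this form.
\end{lemma}

\begin{proof}
For $k\le n$ we have $N_k(v)\le e^{-\theta_l(n-k)}N_n(v)$. By \eqref{step} and (b), the limit exists and differs from $v(\gamma\beta_n)$ by $\lesssim N_n(v)$. With \eqref{top} this gives
\[
|\Phi_v(\gamma)|\lesssim N_n(v)\qquad\text{if }L_n(\gamma)=1.
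\]
A horizontal segment has $L_n=1$ for all $n$ near $-\infty$, so $\Phi_v$ vanishes on it. A vertical segment of length at most $e^s$ has $L_{\lceil s\rceil}=1$. This proves \eqref{growth}, and hence the H\"older condition for any $\lambda<\theta_l$.

If $\gamma=\gamma'\gamma''$, then with the obvious notation
\[
|v(\gamma'\beta_k')+v(\gamma''\beta_k'')-v(\gamma\beta_k)|=|v(\beta_k''\beta_k'\beta_k^{-1})|\lesssim N_k(v),
\]
so $\Phi_v$ is additive. By definition it equals $v$ on loops. In particular it vanishes on $\gamma\gamma^{-1}$ and on boundaries of rectangles. Thus $\Phi_v\in\BB^+$.

Conversely, let $\Phi\in\BB^+$ have H\"older exponent $\lambda$. Since $\delta(\Phi)=0$, by (c) it agrees on loops with a class $v$. By (b) and \eqref{trivial}, $N_s(v)\lesssim e^{\lambda s}$ for $s$ near $-\infty$, which forces $v\in E^+$. By (a) and \eqref{trivial}, $\Phi(\beta_k)\to0$ as $k\to-\infty$. Since $\Phi(\gamma)=v(\gamma\beta_k)-\Phi(\beta_k)$, we get $\Phi=\Phi_v$.
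\end{proof}

\subsection{Duality.}

Lemma~\ref{construct} gives the isomorphism $\BB^+\to E^+$. Exchanging the two directions and replacing $s$ by $-s$ gives $\BB^-\to E^-$. To finish the proof of Proposition~\ref{class} we compute the pairing.

View a partition into rectangles as a cell complex whose vertices are the corners and the zeros. On each rectangle, unfolded in the plane, $\Phi^\pm$ has a primitive $u^\pm$ at the vertices. Extend it linearly along the edges, and then piecewise linearly by coning from the centre. The differentials $du^\pm$ fit together into closed piecewise smooth forms on $M$. They have the same edge integrals as $\Phi^\pm$, so they represent $[\Phi^\pm]$. Since $u^+$ is constant on horizontal sides and $u^-$ on vertical sides,
\[
\int_\Pi du^-\wedge du^+=\int_{\partial\Pi}u^-du^+=\Phi^-(\gamma_\Pi^-)\,\Phi^+(\gamma_\Pi^+).
\]
Summing over $\Pi$ identifies \eqref{pairing} with the cup product.

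For $v\in E_\theta$, $w\in E_{\theta'}$ and all $s$ we have $|\int w\wedge v|\le|w|_s|v|_s\lesssim e^{(\theta+\theta')s}|w||v|$. The product therefore vanishes unless $\theta+\theta'=0$. Being nondegenerate on $H^1$, it puts $E^+$ and $E^-$ in duality.\qed

\subsection{Proof of Theorem \ref{approx}.}

Assume $\|f\|=1$ and let $F(\gamma)=\int_\gamma f\,\Im\omega$, so that $\delta(F)\le1$ and $|F|\le L_0$. By (c) there are classes $c^n$, $n\ge0$, with $\|F-c^n\|_n\lesssim1$. Then $\|c^0\|_0\le C(X)$, and \eqref{compare} gives
\[
\|c^{n+1}-c^n\|_n\le3\|F-c^{n+1}\|_{n+1}+\|F-c^n\|_n\lesssim1 .
\]
By (b), for every exponent $\theta$,
\[
|c^0_\theta|\le C(X),\qquad|c_\theta^{n+1}-c_\theta^n|\lesssim e^{-\theta n}.
\]
Define $v\in E^+$ by $v_\theta=\lim c_\theta^n$ for $\theta>0$ and $v_\theta=0$ for $\theta\le0$. Sum the increments from $n$ to $\infty$ in the first case, and from $0$ to $n-1$ in the second. In both cases $|c_\theta^n-v_\theta|\lesssim e^{-\theta n}$. Hence $|v|\le C(X)$ and $\|c^n-v\|_n\lesssim1$. The cochain $G=F-\Phi_v$ therefore satisfies
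\[
\|G\|_n=\|F-v\|_n\lesssim1,\qquad n\ge0 .
\]

Let $\gamma=[x,h_T^+x]$ and $n=\max(0,\lceil\log T\rceil)$, so that $L_n(\gamma)=1$. We have
\[
G(\gamma)=G(\gamma\beta_n)+\sum_{k=0}^{n-1}\big(G(\gamma\beta_k)-G(\gamma\beta_{k+1})\big)-G(\beta_0).
\]
By \eqref{top} and \eqref{step}, the first term and the sum are at most $C_\varepsilon(X)e^{\varepsilon n}$ in absolute value. Also $|G(\beta_0)|\le L_0(\beta_0)(1+W_{\Phi_v}(1))\le C(X)$. Thus
\begin{equation}\label{error}
|F(\gamma)-\Phi_v(\gamma)|\le C_\varepsilon(X)(1+T^\varepsilon).
\end{equation}

It remains to identify $\Phi_v$. Let $\Phi^-\in\BB^-$ have H\"older exponent $\lambda$, and take $\varepsilon<\lambda$. A rectangle of width $a_\Pi$ has height at most $1/a_\Pi$. By \eqref{error}, once the widths are small, the sum in \eqref{riemann} differs from $\langle\Phi_v,\Phi^-\rangle$ by at most
\[
C_\varepsilon(X)\sum_\Pi a_\Pi^{\lambda}\,(1+a_\Pi^{-\varepsilon}),
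\]
which tends to zero. So the limit \eqref{riemann} exists and $\Phi_v=\Phi_f^+$.\qed

\section{The Teichm\"uller flow and tiled surfaces.}\label{tilings}

\subsection{A compact family of positive measure.}

Every surface can be partitioned into finitely many tiles. Indeed, each point has a neighbourhood made of finitely many small square tiles, so finitely many tiles cover $M$. Remove from each the preceding ones, and cut what is left by horizontal and vertical lines.

Such a tiling is a cell complex whose vertices are the corners of the tiles. Denote its $1$-skeleton by $\Gamma$. The \emph{pattern} of the tiling is this complex with the four sides of each tile labelled. There are countably many patterns. For a given pattern, the edge lengths determine the surface, continuously. They are subject only to the conditions that opposite sides of each tile are equal and the total area is one.

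Let $R$ be a positive integer. If all edges have length at least $1/R$, then all sides of tiles have length at most $R$. So the surfaces having a tiling of a given pattern with edges of length at least $1/R$ form a compact set. Countably many such sets cover $\HH$. We fix one, $\KK$, with $\Prob(\KK)>0$.

\subsection{Estimates on a single surface.}

Take a surface in $\KK$ with such a tiling. In this subsection $L$, $\|\cdot\|$ and $|\cdot|$ refer to that surface, and the constants in $O(\cdot)$ depend only on $\KK$. Let $\#\gamma$ be the number of edges in an edge loop $\gamma$ of $\Gamma$. Edge loops generate homology, so $\|v\|_\Gamma=\sup_\gamma|v(\gamma)|/\#\gamma$ is a norm on $H^1$.

\begin{lemma}\label{onesurface}
\begin{enumerate}
\item[(a)] Any two points are joined by a path with $L=O(1)$.
\item[(b)] The ratios of the norms $|v|$, $\|v\|$ and $\|v\|_\Gamma$ are $O(1)$.
\item[(c)] For every cochain $G$ of finite defect there is $c\in H^1$ with $\|G-c\|=O(\delta(G))$.
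\end{enumerate}
\end{lemma}

\begin{proof}
For (a), join each point to a corner of its tile, and join the corners in $\Gamma$.

Next we show that every loop $\gamma$ is homotopic to an edge loop $\gamma'$, possibly constant, such that
\begin{equation}\label{push}
\#\gamma'=O(L(\gamma)),\qquad|G(\gamma)-G(\gamma')|=O(\delta(G)L(\gamma)).
\end{equation}
Consider first a loop of $j$ segments in a single tile, unfolded in the plane. As a chain, it is a signed sum of the boundaries of the rectangles lying between its vertical segments and the left side of the tile. These rectangles are tiles, so $|G|\le j\,\delta(G)$ on such a loop.

Now cut $\gamma$ into $L(\gamma)$ segments of length at most one. Cut these again at the vertices of $\Gamma$ and where they meet $\Gamma$ transversally. Consecutive new cuts on a segment are at least $1/R$ apart, so there are at most $(R+2)L(\gamma)$ pieces. If $\gamma$ misses $\Gamma$, it lies in one tile and we take $\gamma'$ constant. Otherwise, replace each excursion into the interior of a tile by at most three segments along the boundary of that tile. For an excursion of $j$ pieces this changes $G$ by at most $(j+3)\delta(G)$. The result is a loop in $\Gamma$ of length $O(L(\gamma))$. Cancelling its backtracks does not change $G$ and produces $\gamma'$. This proves \eqref{push}.

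By \eqref{push}, $\|v\|=O(\|v\|_\Gamma)$. Each edge has $L\le R$, so $\|v\|_\Gamma\le R\|v\|$. The norm $\|v\|_\Gamma$ depends only on the pattern. The Hodge norm depends continuously on the edge lengths, which range over a compact set. This proves (b).

For (c), let $G_\Gamma$ be the restriction of $G$ to the edges, and let $D$ be the cellular coboundary on $1$-cochains. Then $|DG_\Gamma|\le\delta(G)$ on every tile. Fix a linear right inverse $Q$ of $D$ on the image of $D$, depending only on the pattern. Then $G_\Gamma-QDG_\Gamma$ is closed and differs from $G_\Gamma$ by $O(\delta(G))$ on each edge. Its class $c$ satisfies $|G(\gamma')-c(\gamma')|=O(\delta(G)\,\#\gamma')$. Since $c(\gamma)=c(\gamma')$, (c) follows from \eqref{push}.
\end{proof}

\subsection{Verification of Assumption \ref{good}.}

Call $t$ a \emph{visit} if $g_tX\in\KK$. By Birkhoff's theorem, for almost every $X$ the visits have density $\Prob(\KK)>0$ in both directions of time. Hence a visit $t(s)$ nearest to $s$ satisfies
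\begin{equation}\label{visits}
t(s)=s+o(|s|).
\end{equation}
The distance $|t(s)-s|$ is continuous in $s$ and Borel in $X$, so $e^{|t(s)-s|}\lesssim1$. By \eqref{compare}, $L_s\approx L_{t(s)}$ and $\|\cdot\|_s\approx\|\cdot\|_{t(s)}$. Lemma~\ref{onesurface}, applied to $g_{t(s)}X$, now gives (a) and (c) of Assumption~\ref{good}. Together with \eqref{oseledets} it gives (b):
\[
\|v\|_s\approx\|v\|_{t(s)}\approx|v|_{t(s)}\approx N_{t(s)}(v)\approx N_s(v).
\]
Finally, the tiling at a visit $t$ has a fixed number of tiles, whose widths on $X$ are at most $Re^{-t}$. So the partitions required in \eqref{riemann} exist. This completes the proofs of Proposition~\ref{class} and Theorem~\ref{approx}.

\section{Proof of the limit theorem.}

\subsection{A lower bound for the variance.}

To deduce Theorem~\ref{limit} from Theorem~\ref{approx}, we need the leading term to dominate the error in $L^2$.

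\begin{lemma}\label{variance}
Let $0<\theta<1$ and $0\neq v\in E_\theta$. For every $T>0$ the function $\Phi_v(\cdot,T)$ has mean zero and positive $L^2$-norm $\sigma(T)$. Moreover, $\sigma(e^s)\gtrsim e^{\theta s}|v|$ for $s\ge0$.
\end{lemma}

\begin{proof}
Assume $|v|=1$ and write $\Phi=\Phi_v$. The mean of $\Phi(\cdot,kT)$ is $k$ times that of $\Phi(\cdot,T)$, and is $o(k)$ by \eqref{growth}. So the mean is zero.

Let $\Pi$ be a tile of width $a$ and height $b$, with upward vertical side $I$. For almost every $x$ on its base we have $\Phi(x,b)=\Phi(I)$, and the cocycle identity gives
\[
\int_0^b\Phi(h_t^+x,T)\,dt=\int_0^T\Phi(h_t^+x,b)\,dt
=\int_0^T\big(\Phi(I)+\Phi(h_b^+x,t)-\Phi(x,t)\big)\,dt .
\]
Integrating over the base, we obtain
\begin{equation}\label{lower}
\sigma(T)\ge\Big|\int_\Pi\Phi(x,T)\,d\nu\Big|\ge aT\big(|\Phi(I)|-2W_\Phi(T)\big).
\end{equation}

Fix $\eta>0$, let $T=e^s$, and consider the tiling at a visit $t=(1+\eta)s+o(s)$, which exists by \eqref{visits}. Some edge $I$ of this tiling has $|\Phi(I)|\ge\|v\|_\Gamma$, and this edge must be vertical. By Lemma~\ref{onesurface}(b), \eqref{oseledets} and \eqref{growth},
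\[
|\Phi(I)|\ge e^{\theta(1+\eta)s-o(s)},\qquad W_\Phi(e^s)\le e^{\theta s+o(s)},
\]
uniformly in $v$. Sliding $I$ across an adjacent tile sweeps out a tile $\Pi$ whose width on $X$ is $a\ge e^{-t}/R$, so that $aT\ge e^{-\eta s-o(s)}$. Now \eqref{lower} gives $\sigma(e^s)\ge e^{(\theta-\eta)s}$ for all $s\ge s_0(X,\eta)$. The inequality $\sigma(kT)\le k\sigma(T)$ then gives positivity for every $T>0$, and a lower bound uniform in $v$ for $1\le T\le e^{s_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{limit}.}

The component of $[\Phi_f^+]$ in $E_1$ is $c[\Im\omega]$ for some $c$, and its cocycle is $ct$. By Theorem~\ref{approx} and \eqref{growth}, $\int_0^Tf(h_t^+x)\,dt=cT+o(T)$ uniformly in $x$. Integrating in $x$ gives $c=0$, so $i\ge2$.

For $s\ge0$ consider the random functions of $\tau\in[0,1]$
\[
\xi(\tau)=\int_0^{\tau e^s}f(h_t^+x)\,dt,\qquad\zeta(\tau)=\Phi_{v_f}(x,\tau e^s).
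\]
Both have mean zero. The surface $g_sX$ has the same area form as $X$ and the same space of cochains $\BB^+$, and its vertical flow is $\tau\mapsto h^+_{\tau e^s}$. The normalized law of $\zeta$ is therefore exactly $\DD(g_sX,v_f)$.

Let $\sigma'$ and $\sigma$ be the $L^2$-norms of $\xi(1)$ and $\zeta(1)$. Put $\Delta=\sup_{x,\tau}|\xi-\zeta|$ and $B=\sup_{x,\tau}|\zeta|$, so that $|\sigma-\sigma'|\le\Delta$ and $\sigma\le B$. Theorem~\ref{approx}, \eqref{growth} and Lemma~\ref{variance} give
\begin{equation}\label{three}
\Delta\lesssim e^{\theta_{i+1}s}\|f\|,\qquad B\lesssim e^{\theta_is}|v_f|\lesssim\sigma .
\end{equation}
In particular $\sigma'>0$ for large $s$. It follows that $\sigma'>0$ for every $s$, because an ergodic integral that vanishes almost everywhere at time $T$ does so at all times $kT$.

If $\Delta\le\sigma/2$, then
\[
\sup_{x,\tau}\Big|\frac{\xi}{\sigma'}-\frac{\zeta}{\sigma}\Big|\le\frac{\Delta}{\sigma'}+\frac{B\Delta}{\sigma\sigma'}\le\frac{4B\Delta}{\sigma^2}.
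\]
If $\Delta>\sigma/2$, then $4B\Delta/\sigma^2>2$. In both cases, by \eqref{three},
\[
d\big(\mm[f,s],\DD(g_sX,v_f)\big)\le\frac{4B\Delta}{\sigma^2}\lesssim\frac{\|f\|}{|v_f|}\,e^{-(\theta_i-\theta_{i+1})s}.
\]
This proves Theorem~\ref{limit}.\qed

\section{Appendix: The constants.}

The following examples are not used in the proofs. They explain why our statements differ from those printed in \cite{B}.

\subsection{Dependence on the surface in Theorem \ref{approx}.}

In \cite{B} the constant $C_\varepsilon$ is said to depend only on $\Prob$. This holds for $T$ beyond a threshold depending on $X$ and $\varepsilon$, by Theorem~\ref{approx} with $\varepsilon/2$ in place of $\varepsilon$. It cannot hold for all $T$, even for the Masur--Veech measure on $\HH(1,1)$.

Glue two square tori crosswise along a horizontal slit to obtain a surface $Y\in\HH(1,1)$. Take closed vertical orbits $a_1,a_2$ missing the slit, one in each torus, and a closed vertical orbit $a_3$ crossing it. Then $[a_3]=[a_1]+[a_2]$. Fix a Lipschitz function $f$ equal to $1$ near $a_3$ and to $0$ near $a_1$ and $a_2$. Identify nearby surfaces $X$ with $Y$ by piecewise affine maps. Rectangles have area at most one, so $\|f\|$ is bounded uniformly in $X$.

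Given $k$, every $X$ close enough to $Y$ has vertical segments $\gamma_j$ that follow $a_j$ for $k$ turns and are closed up by short horizontal segments. Since $\Phi_f^+$ vanishes on horizontal segments and agrees with a class on loops,
\[
\Phi_f^+(\gamma_3)-\Phi_f^+(\gamma_1)-\Phi_f^+(\gamma_2)=0.
\]
The same combination of integrals of $f$ is the length of $\gamma_3$, and all three lengths are of order $k$. Hence $C_\varepsilon(X)\ge\mathrm{const}\cdot k^{1-\varepsilon}$ almost everywhere on a neighbourhood of $Y$. So $C_\varepsilon$ is not essentially bounded for any $\varepsilon<1$.

\subsection{Dependence on the function in Theorem \ref{limit}.}

Fix $X$, $f$ and $s$. Let $u$ be a smooth bump function on a small disc that contains no zeros and is disjoint from its image under $h^+_{e^s}$. Let $u'$ be its derivative along the flow. The ergodic integrals of $u'$ are bounded, so $\Phi_{u'}^+=0$ by \eqref{riemann}. Thus $f+ru'$ has the same cocycle as $f$ for every $r$.

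As $r\to\infty$, the marginal of $\mm[f+ru',s]$ at $\tau=1$ tends to the law of a multiple of $u\circ h^+_{e^s}-u$. For a small enough disc this is arbitrarily close to the point mass at $0$. The corresponding marginal of $\DD(g_sX,v_f)$ has variance one. By \eqref{growth} and Lemma~\ref{variance}, its support is bounded by a measurable function of $g_sX$. By recurrence it therefore stays away from that point mass along a sequence $s\to\infty$. So no bound that is uniform in $f$ can tend to zero.

The bound in \cite{B} is written $C(X,g_sX)e^{-\alpha s}$, with $C$ measurable and no dependence on $f$. If $\Prob$ is carried by a periodic orbit, the example contradicts this at large multiples of the period. For any other $\Prob$ it holds trivially, because $(X,g_sX)$ determines $s$ and one may take $C=2e^{\alpha s}$. Theorem~\ref{limit} gives the exponential convergence that the bound is meant to express.

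\end{document}
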